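\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\p{\partial}
\def\eps{\epsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\SS{{\mathbb S}}
\def\E{{\mathbb E}}
\def\ii{\mathrm{i}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The incoherence threshold for the Kuramoto model on graphs with an arbitrary coupling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of synchronization starts from the prediction of Winfree and Kuramoto that a large population of oscillators with distributed frequencies is incoherent until the coupling exceeds a threshold. We prove this prediction for the deterministic Kuramoto model (KM) with an arbitrary $C^1$ coupling function, on weighted directed graphs of large degree. Below an explicit value $K_*$ of the coupling strength, every finite entropy solution of the mean field equation becomes incoherent. Moreover, every solution of the finite system is nearly incoherent outside a small fraction of the infinite time axis. For Gaussian or Lorentzian frequencies, the formula for $K_*$ is sharp in two opposite cases. For sinusoidal coupling it gives Kuramoto's critical value. Over all normalized coupling functions it gives one half of that value, and we show that the factor $1/2$ is optimal. We also prove the existence of a threshold for general pair interactions, including the Winfree model. The proofs rest on a nonlinear $L^2$ estimate for the response of a population to an arbitrary time dependent field.
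\end{abstract}

\section{Introduction}

Weakly interacting limit cycle oscillators can be described by their phases. When the oscillators occupy the nodes of a graph, phase reduction and averaging lead to the KM
\be\label{KM}
\dot u_i=\omega_i+K\sum_{j=1}^n a_{ij}D(u_j-u_i),\qquad i\in[n]:=\{1,\dots,n\}.
\ee
The phases $u_i$ take values in $\SS=\R/2\pi\mathbb Z$. The intrinsic frequencies $\omega_i$ are independent random variables with density $g$, $K$ is the coupling strength, and $A=(a_{ij})$ is a real weight matrix. We assume that the coupling function $D$ belongs to $C^1(\SS)$ and is not constant.

Winfree \cite{Win67} argued that such a population cannot sustain a collective rhythm until the coupling overcomes the spread of the frequencies. Kuramoto \cite{Kur84} computed the threshold $K_c=2/(\pi g(0))$ for $D=\sin$, $a_{ij}=1/n$, and even unimodal $g$ (see \cite{Str00}). The sine is an exceptional choice, because it makes the phases evolve by M\"obius maps. Phase reduction generally produces higher harmonics. These change the nature of the transition \cite{Dai96}, and can support synchronized states while incoherence is still linearly stable \cite{KomPik14}. Thus, a local analysis does not decide whether the population is incoherent.

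We consider the following class of networks. Let $\cA(\Lambda,d)$ be the set of real $n\times n$ matrices, $n\ge d$, such that
\be\label{class}
\max_i\sum_j|a_{ij}|\le\Lambda,\qquad \max_j\sum_i|a_{ij}|\le\Lambda,\qquad \frac1n\sum_{i,j}a_{ij}^2\le\frac1d .
\ee
The parameter $d$ plays the role of the degree. The spectral norm of such a matrix satisfies $\|A\|\le\Lambda$. We do not require symmetry, positivity, or the existence of a graph limit.

\begin{ex}
\begin{enumerate}
\item If $|a_{ij}|\le1/n$, then $A\in\cA(1,n)$. This covers the graphs generated by a bounded graphon in \cite{KVM}, such as the dense Erd\H{o}s--R\'enyi, small-world, and nearest-neighbor graphs.
\item The adjacency matrix of any $d$-regular graph, divided by $d$, belongs to $\cA(1,d)$.
\item The adjacency matrix of $G(n,p)$, divided by $np$, belongs to $\cA(2,np/2)$ with high probability if $np/\log n\to\infty$.
\end{enumerate}
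\end{ex}

Throughout the paper, integrals over $\SS$ are taken with respect to the normalized Lebesgue measure. The uniform density is therefore $1$, and $\hat D_k=\int_\SS D(u)e^{-\ii ku}du$. For graphs generated by a bounded measurable kernel $W$ on $I^2$, $I=[0,1]$, the mean field equation for \eqref{KM} reads
\be\label{MF}
\p_t\rho+\p_u\{(\omega+V)\rho\}=0,\qquad
V(t,u,x)=K\int_I\int_\SS W(x,y)D(\phi-u)\bar\rho(t,\phi,y)\,d\phi\,dy .
\ee
Here $\rho(t,\cdot,\omega,x)$ is the distribution of the phase of an oscillator with frequency $\omega$ at $x\in I$, and $\bar\rho=\int\rho\,g\,d\omega$. The incoherent state is $\rho\equiv1$.

The linear stability of this state was analyzed by Strogatz and Mirollo \cite{StrMir91}, and on graphs by Chiba and Medvedev \cite{ChiMed1}. Local nonlinear results were obtained in \cite{Chi15,FGG16,Die16,ChiMed2}; for coupling functions with higher harmonics, see \cite{Chi17}. For $D=\sin$, a given smooth initial distribution dephases if $K$ is small enough, depending on that distribution \cite{FGG16,BCM16}. The closest result to ours is due to Dietert \cite[Theorem~1]{Die16}. For $D=\sin$ and $W\equiv1$, he proved that the order parameter is square integrable in time, with no smallness assumption on the data, provided $K<2/\int_0^\infty|\hat g|$. His energy estimate uses a cancellation between neighboring Fourier modes that is special to the sine. We are not aware of a global result for general $D$, at any positive coupling strength.

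There is a second gap between these results and the prediction of Winfree and Kuramoto. Equation \eqref{MF} was justified by Lancellotti \cite{Lan05}, by Chiba and Medvedev \cite{ChiMed1}, and, for non-Lipschitz $W$, by Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM}. These theorems hold on bounded time intervals, with errors growing exponentially in time. Much longer intervals have been reached for identical oscillators with noise \cite{Cop19}. In the deterministic model, recurrence rules out an approximation valid at every instant \cite[\S1]{DieFer18}. The natural question is then whether the finite system is incoherent for most of the time.

In this paper, we close both gaps. Let $H\psi(\omega)=\pi^{-1}\,\mathrm{p.v.}\!\int\psi(\lambda)(\omega-\lambda)^{-1}d\lambda$ be the Hilbert transform. Our only standing assumption on $g$ is
\be\label{kappa}
\kappa:=\|G\|_{L^\infty(\R)}<\infty,\qquad G:=g+\ii Hg .
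\ee
If $\hat g(\xi)=\int g e^{-\ii\xi\omega}d\omega$ is integrable, then $G(\omega)=\pi^{-1}\int_0^\infty\hat g(\xi)e^{\ii\xi\omega}d\xi$, and so $\kappa\le\pi^{-1}\int_0^\infty|\hat g|$. If in addition $\hat g\ge0$, as for the Gaussian and Lorentzian densities, then $\kappa=g(0)$. Define
\be\label{Kstar}
K_*=\frac1{\pi\kappa\sqrt{\beta_1(\beta_1+3\beta_2)}},\qquad
\beta_1=\max_{k\ge1}k|\hat D_k|,\qquad \beta_2=\max_{k\ge1}\sqrt{k^2-1}\,|\hat D_k| .
\ee

Our main result, Theorem~\ref{thm.main}, states that for $|K|\,\|A\|<K_*$ and large $d$, the global and local order parameters of \eqref{KM} are small on average over every sufficiently long time window. With probability exponentially close to one, this holds simultaneously for all initial conditions and all windows. Theorem~\ref{thm.MF} gives the corresponding global result for \eqref{MF}.

Suppose that $\kappa=g(0)$. For $D=\sin$ we have $\beta_1=1/2$ and $\beta_2=0$, so $K_*=K_c$. For every $D$ with the same normalization $\beta_1=1/2$, we have $K_*\ge K_c/2$. Theorem~\ref{thm.sharp} shows that this cannot be improved. Thus, \emph{the infimum of the coupling strengths at which some normalized coupling function can sustain synchrony is exactly one half of Kuramoto's value}. Finally, Theorem~\ref{thm.Win} gives a threshold for interactions that are not functions of the phase difference.

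The paper is organized as follows. Section~\ref{sec.response} studies oscillators driven by a given field. We combine the entropy (Subsection~\ref{sec.char}) with an interaction functional (Subsection~\ref{sec.inter}) to estimate their response (Subsections~\ref{sec.est} and \ref{sec.stat}). We then remove all assumptions on the initial data (Subsection~\ref{sec.data}). In Section~\ref{sec.apply}, we apply these estimates to the mean field equation and to finite networks. Section~\ref{sec.discuss} contains a short discussion.

\section{The response to a given field}\label{sec.response}

\subsection{The equation of characteristics}\label{sec.char}

Fix $Q=[t_0,t_1]$. For functions on $Q\times\SS$, we write
$$
\langle f,h\rangle=\int_\SS f\,\overline h\,du,\qquad (f,h)=\int_Q\langle f,h\rangle\,dt,\qquad \|f\|^2=(f,f),\qquad \|f\|_1^2=\|f\|^2+\|f'\|^2,
$$
where a prime denotes $\p_u$. A \emph{field} is a real function $V\in C(Q;C^1(\SS))$. We set
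\be\label{vdelta}
V^\circ=V-\hat V_0,\qquad v=\|V'\|,\qquad
\delta^2=\|V'\|^2-\|V^\circ\|^2=\int_Q\sum_{k\ne0}(k^2-1)|\hat V_k|^2dt .
\ee
Thus $0\le\delta\le v$, and $\delta$ measures the higher harmonics of $V$.

A \emph{population} is a measurable family $f(t,\cdot,\omega)$, $t\in Q$, $\omega\in\R$, of probability measures on $\SS$, transported by the flow of
\be\label{CE}
\dot u=\omega+V(t,u).
\ee
It solves $\p_tf+\p_u\{(\omega+V)f\}=0$. We identify measures with their densities when these exist, and write $\bar f=\int fg\,d\omega$. A population is \emph{bounded} if its density is bounded on $Q\times\SS\times\R$. The derivatives of the flow maps of \eqref{CE} are bounded above and below uniformly in $\omega$. Hence, uniformly bounded data, prescribed at either end of $Q$, generate a bounded population.

Let $S(f)=\int_\SS f\log f\,du\in[0,\infty]$, with $S(f)=\infty$ if $f$ has no density. For a population, $S_-(\omega)$ and $S_+(\omega)$ denote the smaller and the larger of the entropies at times $t_0$ and $t_1$. For a function $p$ on $\SS$, let $|p|_*^2=\sum_{k\ne0}|\hat p_k|^2/|k|$.

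\begin{lem}\label{lem.ent}
Every probability density $f$ on $\SS$ satisfies $|f-1|_*^2\le2S(f)$.
\end{lem}
\begin{proof}
This is the dual form of the Lebedev--Milin inequality \cite[\S5.1]{Dur83}, which states that $\log\int_\SS e^P\le\sum_{k\ge1}k|\hat P_k|^2$ for every real trigonometric polynomial $P$ with zero mean. By Jensen's inequality, $\langle f,P\rangle\le S(f)+\log\int_\SS e^P$. Taking $\hat P_k=\hat f_k/|k|$ for $0<|k|\le N$ gives $\sum_{k=1}^N|\hat f_k|^2/k\le S(f)$.
\end{proof}

\begin{lem}\label{lem.flow}
Let $f$ and $\tilde f$ be bounded populations driven by $V$. For every $\omega$,
\be\label{flow}
S(f(t_1))-S(f(t_0))=-(f,V'),\qquad |(f-\tilde f,V)|\le2\pi .
\ee
\end{lem}
\begin{proof}
Let $T_t$ be the flow map of \eqref{CE} from $t_0$ to $t$, lifted to $\R$. The first claim follows from $f(t,T_tu)\,T_t'(u)=f(t_0,u)$ and $\p_t\log T_t'(u)=V'(t,T_tu)$. Further, $(f,V)+\omega(t_1-t_0)$ is the mean of $T_{t_1}u-u$ with respect to $f(t_0)$. Since $T_{t_1}$ is an increasing lift of a circle homeomorphism, the oscillation of $T_{t_1}u-u$ is at most $2\pi$.
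\end{proof}

\subsection{The interaction functional}\label{sec.inter}

The next lemma compares oscillators with different frequencies. The functional in its proof is of the type used by Bony \cite{Bon87} in one-dimensional kinetic theory. Related uses of the Hilbert transform in the velocity variable appear in the averaging lemmas of \cite{ArsLer21,JLT22}, and the weight $1/|k|$ appears in Dietert's energy \cite{Die16}. What matters here is that the common field cancels, whatever its shape.

\begin{lem}\label{lem.inter}
Let $p$ and $w$ be complex measurable functions on $Q\times\SS\times\R$ with $|p|+|w|\le\psi(\omega)$, where $\psi\in L^1\cap L^2$. Suppose that, for each $\omega$, $p$ is weakly continuous in $t$, has zero mean in $u$, and solves
$$
\p_tp+\p_u\{(\omega+V)p+w\}=0 .
$$
Then, with $H$ acting in $\omega$,
\be\label{inter}
\Big\|\int p\,d\omega\Big\|^2\le\pi\int\big(|p(t_0)|_*^2+|p(t_1)|_*^2\big)d\omega+2\pi\re\int(p,Hw)\,d\omega .
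\ee
\end{lem}
\begin{proof}
We indicate the frequency by a subscript and set $j_\omega=(\omega+V)p_\omega+w_\omega$. Let
$$
\mathcal B(t,\omega,\lambda)=\sum_{k\ne0}\frac1{\ii k}\,\hat p_k(t,\omega)\,\overline{\hat p_k(t,\lambda)} .
$$
We have $\p_t\hat p_k=-\ii k\hat j_k$. Termwise integration in $t$, justified by the Schwarz inequality, gives
\be\label{B}
\mathcal B\big|_{t_0}^{t_1}=-(j_\omega,p_\lambda)+(p_\omega,j_\lambda)
=-(\omega-\lambda)(p_\omega,p_\lambda)-(w_\omega,p_\lambda)+(p_\omega,w_\lambda).
\ee
For $r>0$, let $k_r(x)=x/(x^2+r^2)$, and let $H_r$ be the convolution with $k_r/\pi$. On $L^2(\R)$, $\|H_r\|\le1$, and $H_r\to H$ strongly as $r\to0$. Multiply \eqref{B} by $k_r(\omega-\lambda)$ and integrate in $\omega$ and $\lambda$. Since $k_r$ is odd,
$$
\iint\frac{(\omega-\lambda)^2}{(\omega-\lambda)^2+r^2}(p_\omega,p_\lambda)
=-\iint k_r(\omega-\lambda)\,\mathcal B\big|_{t_0}^{t_1}+2\pi\re\int(p,H_rw)\,d\omega .
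$$
Applying $\|H_r\|\le1$ to each Fourier mode, we get $|\iint k_r\mathcal B(t)|\le\pi\int|p(t)|_*^2d\omega$. It remains to let $r\to0$.
\end{proof}

\subsection{The response estimate}\label{sec.est}

\begin{thm}\label{thm.resp}
For every $\eps>0$, there is $C_\eps$, depending only on $\eps$, such that for every interval $Q$, every field $V$, and every population $f$,
\be\label{resp}
\|\bar f-1\|^2\le\pi^2\kappa^2\big(v(v+3\delta)+\eps v^2\big)+C_\eps\int g^2\,(1+S_-)\,d\omega .
\ee
\end{thm}

The last term does not grow with the length of $Q$. It involves the entropy at only one end of $Q$, and that end may depend on $\omega$. Both facts will be used in Subsection~\ref{sec.data}.

\begin{proof}
\emph{1. Reduction to bounded populations.}
For each $\omega$, convolve $f$ with the Fej\'er kernel of order $N$ at the end of $Q$ where the entropy is smaller, and transport the result. The new population is bounded. By Jensen's inequality, $S_-$ does not increase. As $N\to\infty$, the new averages converge to $\bar f$ as distributions. By lower semicontinuity of the norm, we may assume that $f$ is bounded.

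\emph{2. Two auxiliary populations.}
Fix $\theta\in(0,1)$. For those $\omega$ with $S_-\le\theta^2S_+$, let $f_1=f$. For the others, let $f_1$ be uniform at time $t_0$. Set $\sigma(\omega)=1$ if $S(f_1(t_1))\ge S(f_1(t_0))$, and $\sigma(\omega)=-1$ otherwise. Let $f_2$ be uniform at $t_1$ if $\sigma=1$, and at $t_0$ if $\sigma=-1$. Denote the end entropies of $f_j$ by $S_{j,\pm}$. Then $S_{1,-}\le\theta^2S_{1,+}$ and $S_{2,-}=0$. Put
$$
\gamma_j=(1+\theta)^2S_{j,+},\qquad I_j=\int\gamma_j\,d\omega,\qquad m_j(\omega)=(f_j-1,V).
$$
By \eqref{flow}, $|m_1-m_2|\le2\pi$.

For complex weights $\psi_1,\psi_2\in L^1\cap L^2(\R)$, let $p=\psi_1(f_1-1)+\psi_2(f_2-1)$ and $\psi=\psi_1+\psi_2$. Write $x_j=|\psi_j|\sqrt{S_{j,+}}$. By Lemma~\ref{lem.ent},
$$
|p(t_0)|_*^2+|p(t_1)|_*^2\le2x_1^2+2(\theta x_1+x_2)^2\le2(1+\theta)^2(x_1^2+x_2^2).
$$
Lemma~\ref{lem.inter} with $w=\psi V$ now gives
\be\label{two}
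\Big\|\int p\,d\omega\Big\|^2\le2\pi\int\big(\gamma_1|\psi_1|^2+\gamma_2|\psi_2|^2\big)d\omega
+2\pi\re\int(\psi_1m_1+\psi_2m_2)\,\overline{H\psi}\,d\omega .
\ee

\emph{3. The total entropy production.}
Take $\psi_1=-\psi_2=\sigma\mathbf 1_{[-R,R]}$, so that $\psi=0$. Let $\Gamma=\int_{-R}^R(\gamma_1+\gamma_2)\,d\omega<\infty$. By \eqref{flow} and \eqref{two},
$$
\frac{1-\theta}{1+\theta}\,\Gamma\le\int_{-R}^R(S_{1,+}-S_{1,-}+S_{2,+})\,d\omega
=-\Big(\int p\,d\omega,V'\Big)\le v\sqrt{2\pi\Gamma}.
$$
Letting $R\to\infty$, we obtain
\be\label{sum}
I_1+I_2\le2\pi\tilde v^2,\qquad \tilde v:=\frac{1+\theta}{1-\theta}\,v .
\ee
We also set $\tilde\delta=(\tilde v^2-\|V^\circ\|^2)^{1/2}$.

\emph{4. Analytic weights.}
Let $F$ be either $0$ or $G^2$. Since $G\in L^2\cap L^\infty$, we have $F\in L^1\cap L^\infty$. For $y>0$, let $\chi_y(\omega)=(1-\ii\omega/y)^{-2}$. The Fourier transforms of $G$, $F$, and $\chi_y$ are supported in $[0,\infty)$. Given $z_1,z_2\in\R$, take
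$$
\psi_1=F+z_1\chi_y,\qquad \psi_2=z_2\chi_y .
$$
Then $H\psi=-\ii\psi$. Write $\psi_1m_1+\psi_2m_2=\psi m_1+\psi_2(m_2-m_1)$. The last term in \eqref{two} equals
$$
-2\pi z_2\int(m_2-m_1)\im(\chi_y\overline F)\,d\omega\le4\pi^2|z_2|\,\|F\|_{L^1}.
$$

We pass to the limit $y\to\infty$. For a real $\zeta\in C_c^\infty((t_0,t_1)\times\SS)$, the transport equation gives
\be\label{high}
\omega\,(f_j-1,\zeta')=-(V,\zeta')-(f_j-1,\p_t\zeta+V\zeta').
\ee
The right-hand side is bounded in $\omega$, so $(f_j-1,\zeta')\to0$ as $|\omega|\to\infty$. Since $f_j-1$ is bounded and has zero mean in $u$, it tends to $0$ weakly in $L^2(Q\times\SS)$. Using \eqref{high} again, we find $\omega(f_j-1,\zeta')\to-(V,\zeta')$. The function
$$
\frac{\im\chi_y(\omega)}\omega=\frac{2}{y\,(1+\omega^2/y^2)^2}
$$
is positive, has integral $\pi$, and tends to $0$ uniformly. Therefore, $\int\im\chi_y\,(f_j-1)\,d\omega\to-\pi V^\circ$ as distributions.

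Keep only the imaginary part of $\int p\,d\omega$ on the left of \eqref{two}, and use lower semicontinuity. On the right, use $|\chi_y|\le1$, $\chi_y\to1$, and dominated convergence, which \eqref{sum} permits. With $Y=\int\im F\,(f_1-1)\,d\omega$, we arrive at
\be\label{master}
\|Y-\pi(z_1+z_2)V^\circ\|^2\le2\pi\int\gamma_1|F+z_1|^2d\omega+2\pi z_2^2I_2+4\pi^2|z_2|\,\|F\|_{L^1}.
\ee

\emph{5. Two consequences of \eqref{master}.}
First, we claim that
\be\label{I1}
I_1\le\pi\tilde v(\tilde v+\tilde\delta).
\ee
If $\tilde v=0$, this follows from \eqref{sum}. Otherwise, take $F=0$, $z_2=I_1/(2\pi\tilde v^2)$, and $z_1=1-z_2$. Since $I_2\le2\pi\tilde v^2-I_1$, we get $\pi^2\|V^\circ\|^2\le2\pi I_1-I_1^2/\tilde v^2$. This is the same as $(I_1-\pi\tilde v^2)^2\le\pi^2\tilde v^2\tilde\delta^2$, which implies \eqref{I1}.

From now on, $F=G^2$. Take $z_1=z_2=-s/2$ with $s>0$, and expand the squares in \eqref{master}. We have $(Y,V^\circ)=\int m_1\im F$ and $|F|\le\kappa^2$. Dropping $\|Y\|^2$, using \eqref{sum}, and dividing by $2\pi s$, we obtain
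$$
\int(\gamma_1\re F+m_1\im F)\,d\omega\le\frac{\kappa^4I_1}s+\frac{\pi s\tilde\delta^2}2+\pi\|F\|_{L^1}.
$$
We bound $I_1$ by $2\pi\tilde v^2$ and minimize over $s$:
\be\label{thouless}
\int(\gamma_1\re F+m_1\im F)\,d\omega\le2\pi\kappa^2\tilde v\tilde\delta+\pi\|F\|_{L^1}.
\ee

\emph{6. Conclusion.}
Apply Lemmas~\ref{lem.ent} and \ref{lem.inter} to $p=g(f-1)$ and $w=gV$. With $m=(f-1,V)$,
$$
\|\bar f-1\|^2\le2\pi\int g^2(S_++S_-)\,d\omega+2\pi\int m\,g\,Hg\,d\omega .
$$
By the definition of $f_1$, $S_++S_-\le\gamma_1+2\theta^{-2}S_-$. By \eqref{flow}, $|m-m_1|\le2\pi$. Further, $2g^2=|F|+\re F$ and $2gHg=\im F$. Hence, by \eqref{I1} and \eqref{thouless},
\begin{align*}
\|\bar f-1\|^2&\le\pi\kappa^2I_1+\pi\int(\gamma_1\re F+m_1\im F)+2\pi^2\|F\|_{L^1}+\frac{4\pi}{\theta^2}\int g^2S_-\\
&\le\pi^2\kappa^2\,\tilde v(\tilde v+3\tilde\delta)+3\pi^2\|F\|_{L^1}+\frac{4\pi}{\theta^2}\int g^2S_- .
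\end{align*}
Finally, $\|F\|_{L^1}=2\int g^2$ and $\tilde\delta\le\delta+(\tilde v^2-v^2)^{1/2}$. Choosing $\theta$ small in terms of $\eps$ yields \eqref{resp}.
\end{proof}

\begin{rem}
When $\delta=0$, \eqref{CE} is the projective action of a linear system. In that setting, \eqref{sum} corresponds to the nonlinear Plancherel identity \cite{TaoThi12}. Likewise, \eqref{thouless} corresponds to the Thouless formula, which relates the Lyapunov exponent to the rotation number (cf.~\cite{BCDFK22}). Steps 3--5 provide substitutes for these identities for arbitrary flows on the circle.
\end{rem}

\subsection{Perturbations of a stationary field}\label{sec.stat}

This subsection is needed only for Theorem~\ref{thm.Win}. Assume that
\be\label{gW}
\hat g\in L^1(\R),\qquad \operatorname{supp}g\subset J=[2c_0,c_1],\quad c_0>0 .
\ee
Let $V^0\in C^1(\SS)$ satisfy $|V^0|,|\p_uV^0|\le c_0$. For $\omega>c_0$, the field $V^0$ has an invariant probability density $f^0(\cdot,\omega)$, proportional to $(\omega+V^0)^{-1}$. Let $\bar f^0=\int f^0g\,d\omega$.

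\begin{lem}\label{lem.stat}
There is $C_0$, depending only on $g$ and $J$, such that for every field $V$ and every population $f$ driven by $V$,
$$
\|\bar f-\bar f^0\|^2\le C_0^2\Big(\|V-V^0\|_1^2+\int_J(1+S_-)\,d\omega\Big).
$$
\end{lem}
\begin{proof}
As before, we may assume that $f$ is bounded. Let $U=V-V^0$. For functions of the form $e(u,\omega)=\int\tilde e(u,\xi)e^{\ii\xi\omega}d\xi$, define $[e]=\int\sup_u|\tilde e(u,\xi)|\,d\xi$. This norm is submultiplicative. It is preserved by $H$, by complex conjugation, and by multiplication by $e^{\ii\xi\omega}$. If $p$ is bounded and vanishes for $\omega\notin J$, then
\be\label{wiener}
\Big\|\int e\,p\,d\omega\Big\|\le[e]\,X(p),\qquad X(p):=\sup_\xi\Big\|\int e^{\ii\xi\omega}p\,d\omega\Big\|<\infty .
\ee
By \eqref{gW}, $[g]<\infty$. The functions $f^0$ and $\p_u\log f^0$ are smooth in $\omega$ near $J$, with uniform bounds. After multiplication by a fixed smooth cutoff equal to $1$ on $J$, their norms are at most $C$.

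Define $\sigma$ and $f_2$ as in Step 2 above, but with $f_1=f$ for all $\omega$. Let $p=\sigma\mathbf 1_J(f-f_2)$ and $\Gamma=\int_J(S_++S_{2,+})\,d\omega$. Lemmas~\ref{lem.ent} and \ref{lem.inter}, applied to $e^{\ii\xi\omega}p$ with $w=0$, give $X(p)^2\le C\Gamma$. Since $\p_uV^0+(\omega+V^0)\p_u\log f^0=0$,
$$
\frac d{dt}\big(S(f)-\langle f,\log f^0\rangle\big)=-\langle f,\,U'+U\p_u\log f^0\rangle ,
$$
and the same holds for $f_2$. Subtract these identities, multiply by $\sigma$, and integrate over $Q\times J$. As $\log f^0$ is bounded on $\SS\times J$, \eqref{wiener} yields $\Gamma-\int_JS_-\le C+C\|U\|_1\sqrt\Gamma$. Thus,
\be\label{Gam}
\Gamma\le C\Big(\|U\|_1^2+\int_J(1+S_-)\,d\omega\Big).
\ee

Now let $p=g(f-f^0)$, and apply Lemma~\ref{lem.inter} to $e^{\ii\xi\omega}p$ and $w=e^{\ii\xi\omega}gf^0U$. The boundary terms are at most $C(1+\Gamma)$. The last term in \eqref{inter} equals $2\pi\re(\int e\,p\,d\omega,U)$, where $e=e^{\ii\xi\omega}\,\overline{H(e^{\ii\xi\omega}gf^0)}$ satisfies $[e]\le C$. Hence $X(p)^2\le C(1+\Gamma)+C\|U\|X(p)$. Since $\|\bar f-\bar f^0\|\le X(p)$, the claim follows from \eqref{Gam}.
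\end{proof}

\subsection{Arbitrary initial data}\label{sec.data}

At a late time, nothing is known about the phases of a finite network. We therefore need an estimate for individual characteristics, whose entropy is infinite. The next lemma thickens them into populations of small entropy.

\begin{lem}\label{lem.shadow}
Let $\cV\subset C^1(\SS)$ be compact, let $\nu$ be a probability measure on $\R$, and let $\eta>0$. There is $T>0$ with the following property. Let $V$ be a field on $[0,T]$ with values in $\cV$, and let $u(t,\omega)$ be a measurable family of solutions of \eqref{CE}. Then $[0,T]$ can be partitioned into intervals $Q$, each carrying a population $f^Q$, such that $f^Q(t,\cdot,\omega)$ is supported within distance $\eta$ of $u(t,\omega)$ and
\be\label{shadow}
\sum_Q\int(1+S_-^Q)\,d\nu\le\eta T .
\ee
\end{lem}
\begin{proof}
Let $M$ be a common bound, and $\varpi$ a common modulus of continuity, for the derivatives of the elements of $\cV$. Choose $r\in(0,\min\{\eta,1\})$, an integer $m\ge2$, and $L_0>0$ so that
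$$
\varpi(r)\le\eta/4,\qquad 2M/m\le\eta/4,\qquad 1+\log(4\pi/r)\le\eta L_0/2 .
$$
Let $L_j=m^jL_0$ and $T=L_m$. Denote by $\mathcal P_j$, $0\le j\le m$, the partition of $[0,T]$ into intervals of length $L_j$.

Set $\ell(t,\omega)=\int_0^tV'(s,u(s,\omega))\,ds$, and let $\Delta_Q\ell$ be its increment over $Q$. The numbers
$$
\tau_j=T^{-1}\sum_{Q\in\mathcal P_j}\int|\Delta_Q\ell|\,d\nu
$$
lie in $[0,M]$ and do not increase with $j$. Hence $\tau_{j-1}-\tau_j\le M/m$ for some $j\ge1$. We use the partition $\mathcal P_j$.

For $Q\in\mathcal P_j$, let $t_*(\omega)$ be the end of $Q$ at which $\ell$ is larger, and let $e_Q=\max_Q\ell-\ell(t_*)$. The maximum of $\ell$ over the points of $\mathcal P_{j-1}$ in $Q$ is at least $\max_Q\ell-ML_{j-1}$. Therefore,
$$
\sum_{Q'\in\mathcal P_{j-1},\,Q'\subset Q}|\Delta_{Q'}\ell|\ge|\Delta_Q\ell|+2(e_Q-ML_{j-1}).
$$
Summing over $Q$ and integrating, we get $\sum_Q\int e_Q\,d\nu\le2MT/m\le\eta T/4$.

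Let $f^Q(t_*,\cdot,\omega)$ be the uniform distribution on an arc with endpoint $u(t_*,\omega)$ and length $\frac r2\exp(-e_Q-\varpi(r)L_j)$. As long as the transported arc has length at most $r$, the logarithmic derivative of its length differs from $\p_t\ell$ by at most $\varpi(r)$. Its length is then at most $r/2$. By continuity, this bound holds throughout $Q$. Finally,
$$
S_-^Q\le\log(4\pi/r)+e_Q+\varpi(r)L_j ,
$$
and \eqref{shadow} follows.
\end{proof}

For a field $V$ and a real continuous function $Z$ on $[0,T]\times\SS$, define
\be\label{Phi}
\Phi[V,Z](\omega)=\max\Big\{\frac1T\int_0^TZ(t,u(t))\,dt:\ u\text{ solves \eqref{CE}}\Big\}.
\ee

\begin{cor}\label{cor.Phi}
Let $\cV\subset C^1(\SS)$ and $\cZ\subset C(\SS)$ be compact, and let $\eps>0$. There is $T>0$ such that for all continuous $V:[0,T]\to\cV$ and $Z:[0,T]\to\cZ$,
\be\label{Phi1}
\int\Phi[V,Z]\,g\,d\omega\le\frac1T(Z,1)+\frac{\pi\kappa}T\sqrt{v(v+3\delta)}\,\|Z\|+\eps .
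\ee
Under \eqref{gW}, $T$ can be chosen so that for every $V^0$ as in Subsection~\ref{sec.stat},
\be\label{Phi2}
\int\Phi[V,Z]\,g\,d\omega\le\frac1T(Z,\bar f^0)+\frac{C_0}T\|V-V^0\|_1\|Z\|+\eps .
\ee
All norms are taken over $[0,T]\times\SS$.
\end{cor}
\begin{proof}
Let $u(t,\omega)$ be the maximizer in \eqref{Phi} with the least initial value in $[0,2\pi]$. This family is measurable. Apply Lemma~\ref{lem.shadow} with $\nu$ proportional to $g^2d\omega$, and let $\bar f$ be equal to $\bar f^Q$ on each $Q$. If $\varpi$ is a common modulus of continuity for $\cZ$, then
$$
\int\Phi[V,Z]\,g\,d\omega\le\frac1T(Z,\bar f)+\varpi(\eta)\le\frac1T(Z,1)+\frac1T\|Z\|\,\|\bar f-1\|+\varpi(\eta).
$$
Use \eqref{resp} on each $Q$, with a parameter $\eps_1$ in place of $\eps$, and sum. Since $\sum_Qv_Q\delta_Q\le v\delta$ and $v^2/T$ is bounded,
$$
T^{-1}\|\bar f-1\|^2\le T^{-1}\pi^2\kappa^2v(v+3\delta)+C\eps_1+CC_{\eps_1}\eta ,
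$$
where $C$ depends only on $\cV$ and $g$. The ratio $\|Z\|^2/T$ is also bounded. Choosing first $\eps_1$ and then $\eta$ proves \eqref{Phi1}. For \eqref{Phi2}, take $\nu$ uniform on $J$, and use Lemma~\ref{lem.stat} in place of \eqref{resp}.
\end{proof}

\section{Application to coupled systems}\label{sec.apply}

\subsection{The mean field equation}

By a solution of \eqref{MF}, we mean a measurable family of probability measures, weakly continuous in $t$, that is transported by the field it generates. For the construction of such solutions, see \cite{ChiMed1,KVM}. Let $\|W\|$ be the norm of the integral operator with kernel $W$ on $L^2(I)$.

\begin{thm}\label{thm.MF}
Suppose $|K|\,\|W\|<K_*$. Let $\rho$ be a solution of \eqref{MF} with
$\int_I\int_\R S(\rho(0,\cdot,\omega,x))\,g(\omega)\,d\omega\,dx<\infty$. Then
\be\label{MFdecay}
\int_0^\infty\!\int_I\int_\SS|\bar\rho-1|^2\,du\,dx\,dt<\infty .
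\ee
Moreover, for every $k\ne0$, the order parameter $r_k(t,x)=\int_\SS\bar\rho(t,u,x)e^{-\ii ku}du$ tends to $0$ in $L^2(I)$ as $t\to\infty$.
\end{thm}
\begin{proof}
Let $X^2$ be the integral in \eqref{MFdecay}, restricted to $t\le T$. Apply \eqref{resp} on $[0,T]$ for each $x$, and integrate over $I$. Since $V'$ is bounded and $g\le\kappa$, we find that $X<\infty$. We have $\hat V_k(t,x)=K\hat D_{-k}\int_IW(x,y)r_k(t,y)\,dy$, and so
$$
\int_Iv^2dx\le(K\|W\|\beta_1X)^2,\qquad \int_I\delta^2dx\le(K\|W\|\beta_2X)^2 .
$$
By the Schwarz inequality,
$$
X^2\le\pi^2\kappa^2K^2\|W\|^2\big(\beta_1(\beta_1+3\beta_2)+\eps\beta_1^2\big)X^2+C,
$$
with $C$ independent of $T$. For small $\eps$, the coefficient of $X^2$ is less than $1$. This proves \eqref{MFdecay}. Following the characteristics, we also have
$$
|r_k(t,x)-r_k(s,x)|\le\int\min\big\{2,\ |k|(|\omega|+\sup|V|)|t-s|\big\}\,g\,d\omega .
$$
Thus $t\mapsto\|r_k(t,\cdot)\|^2_{L^2(I)}$ is uniformly continuous. Being integrable, it tends to $0$.
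\end{proof}

\begin{rem}
Let $D=\sin$, let $g$ be Gaussian or Lorentzian, and let $W$ be symmetric and nonnegative. The condition of Theorem~\ref{thm.MF} becomes $|K|<2/(\pi g(0)\|W\|)$. The right-hand side is the transition point found in \cite{ChiMed1}, above which the incoherent state is linearly unstable.
\end{rem}

\subsection{Approximation}

In a finite network, the field acting on oscillator $j$ depends on $\omega_j$ in an uncontrolled way. We therefore prove a law of large numbers that is uniform over all fields the network can produce.

Fix $T,\Lambda,M>0$ and compact convex sets $\cV\subset C^1(\SS)$ and $\cZ\subset C(\SS)$. A family of continuous maps $V_j:[0,T]\to\cV$, $Z_j:[0,T]\to\cZ$, $j\in[n]$, is called \emph{admissible} for the matrices $A$ and $B$ if
\be\label{adm}
V_j=\sum_la_{jl}P_l,\qquad Z_j=\sum_lb_{lj}R_l
\ee
for some real measurable functions $P_l,R_l$ on $[0,T]\times\SS$ bounded by $M$.

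\begin{lem}\label{lem.LLN}
For every $\eps>0$, there are $d,c>0$ such that the following holds for all $n\times n$ matrices $A,B\in\cA(\Lambda,d)$. With probability at least $1-e^{-cn}$,
$$
\Xi:=\sup\Big|\frac1n\sum_j\Big(\Phi[V_j,Z_j](\omega_j)-\int\Phi[V_j,Z_j]\,g\,d\omega\Big)\Big|\le\eps ,
$$
where the supremum is over all admissible families.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the set of measurable maps $(V,Z):[0,T]\to\cV\times\cZ$. It is a bounded closed convex subset of $L^2([0,T]\times\SS)^2$. Hence it is compact and metrizable in the weak topology. Formula \eqref{Phi} defines a bounded function $\Phi$ on $\mathcal K\times\R$.

We check that $\Phi$ is continuous. Suppose that $(V^m,Z^m)\to(V,Z)$ in $\mathcal K$. For every continuous path $u$ and every $t$,
$$
\int_0^tV^m(s,u(s))\,ds\to\int_0^tV(s,u(s))\,ds ,
$$
and similarly for $Z$. Indeed, by equicontinuity, evaluation at $u(s)$ can be replaced by averaging over a short arc, with an error that is small uniformly in $m$. By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{CE}, the characteristics depend continuously on $V$, $\omega$, and $u(0)$. Thus the integral in \eqref{Phi} is jointly continuous, and so is its maximum over $u(0)\in\SS$.

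Choose a compact interval that carries almost all of the mass of $g$, and apply the Stone--Weierstrass theorem on its product with $\mathcal K$. We obtain a finite sum $\tilde\Phi$ of terms of the form
$$
\alpha(\omega)\cos\big((V,\zeta_1)+(Z,\zeta_2)+\vartheta\big),
$$
with real bounded $\alpha$ and real $\zeta_1,\zeta_2\in L^2$, such that $\int\sup_{\mathcal K}|\Phi-\tilde\Phi|\,g\,d\omega\le\eps/8$. This sum does not depend on $n$, $A$, or $B$. Replacing $\Phi$ by $\tilde\Phi$ changes $\E\,\Xi$ by at most $\eps/4$.

Consider one term of $\tilde\Phi$. By \eqref{adm}, $(V_j,\zeta_1)+(Z_j,\zeta_2)=(Ax+B^{\mathsf T}y)_j$ for some $x,y\in[-C,C]^n$. Let $\varepsilon=(\varepsilon_j)$ be a vector of independent random signs. We use symmetrization \cite[Lemma~6.3]{LedTal91} and the contraction principle \cite[Theorem~4.12]{LedTal91}. The latter states that
$$
\E\sup_{z\in\mathcal S}\Big|\sum_j\varepsilon_jh_j(z_j)\Big|\le2\,\E\sup_{z\in\mathcal S}\Big|\sum_j\varepsilon_jz_j\Big|
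$$
for bounded $\mathcal S\subset\R^n$ and $1$-Lipschitz functions $h_j$ with $h_j(0)=0$. We apply it conditionally on the frequencies, after separating the constant $\cos\vartheta$. The contribution of the term to $\E\,\Xi$ is then at most
$$
\frac C{\sqrt n}+\frac Cn\,\E\big(\|A^{\mathsf T}\varepsilon\|_{\ell^1}+\|B\varepsilon\|_{\ell^1}\big)
\le\frac C{\sqrt n}+C\Big(\frac1n\sum_{i,j}a_{ij}^2\Big)^{1/2}+C\Big(\frac1n\sum_{i,j}b_{ij}^2\Big)^{1/2}\le\frac{3C}{\sqrt d}.
$$
Thus $\E\,\Xi\le\eps/2$ for large $d$. Changing one frequency changes $\Xi$ by at most $b=2\sup|\Phi|/n$. By the bounded differences inequality \cite{McD89}, the probability that $\Xi>\E\,\Xi+\eps/2$ is at most $\exp(-\eps^2/(2nb^2))$.
\end{proof}

\subsection{The main result}

In the following theorem, the matrix $B$ specifies the observable. The choice $b_{ij}=1/n$ gives the global order parameters, and $B=A$ gives the local ones.

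\begin{thm}\label{thm.main}
Let $D\in C^1(\SS)$, and let $g$ satisfy \eqref{kappa}. Fix $K\in\R$, $\Lambda\ge1$, and $q\in(0,1)$. For every $\eps>0$ and $k\in\N$, there are $d,T,c>0$ with the following property. Let $A,B\in\cA(\Lambda,d)$ be $n\times n$ matrices, and suppose
$$
|K|\,\|A\|\le qK_* .
$$
Then, with probability at least $1-2e^{-cn}$ over the frequencies, every solution of \eqref{KM} satisfies
\be\label{main}
\sup_{s\in\R}\ \frac1T\int_s^{s+T}\frac1n\sum_{i=1}^n
\bigg(\Big|\sum_jb_{ij}e^{\ii ku_j}\Big|^2+\Big|\dot u_i-\omega_i-K\hat D_0\sum_ja_{ij}\Big|^2\bigg)dt\le\eps .
\ee
\end{thm}
\begin{proof}
\begin{enumerate}
\item The system is autonomous, and the claim concerns all solutions. It is therefore enough to treat $s=0$. Let $N\ge k$ and $\eta>0$ be parameters to be chosen in the last step. For a solution $u$, define
$$
V_i(t,\phi)=K\sum_ja_{ij}D(u_j(t)-\phi),\qquad r_{il}(t)=\sum_jb_{ij}e^{-\ii lu_j(t)},
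$$
$$
R_i(t,\phi)=\sum_{0<|l|\le N}r_{il}(t)e^{\ii l\phi},\qquad Z_j=\sum_ib_{ij}R_i .
$$
Let $\cV$ be the closed convex hull in $C^1(\SS)$ of the functions $\pm K\Lambda D(a-\cdot)$, $a\in\SS$. Let $\cZ$ be the set of real trigonometric polynomials of degree at most $N$, with zero mean and with coefficients bounded by $\Lambda^2$. Both sets are compact and convex. The family $(V_j,Z_j)$ is admissible with $M=|K|\max|D|+2N\Lambda$.

Take $T$ from Corollary~\ref{cor.Phi}, and then $d$ and $c$ from Lemma~\ref{lem.LLN}, both with accuracy $\eta$. We work on the event where the conclusion of Lemma~\ref{lem.LLN} holds for both pairs $(A,B)$ and $(A,A)$.

\item Let $v_j$ and $\delta_j$ be the quantities \eqref{vdelta} for $V_j$ on $[0,T]$. Set
$$
\bar v^2=\frac1{nT}\sum_jv_j^2,\qquad \bar\delta^2=\frac1{nT}\sum_j\delta_j^2,\qquad X_B^2=\frac1{nT}\sum_i\|R_i\|^2 .
$$
We have $\sum_jZ_j(t,u_j(t))=\sum_i\sum_{0<|l|\le N}|r_{il}(t)|^2$. Moreover, $u_j$ solves \eqref{CE} with the field $V_j$ and the frequency $\omega_j$. Therefore, by Lemma~\ref{lem.LLN} and \eqref{Phi1},
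$$
X_B^2\le\frac1n\sum_j\Phi[V_j,Z_j](\omega_j)\le\frac{\pi\kappa}{nT}\sum_j\sqrt{v_j(v_j+3\delta_j)}\,\|Z_j\|+2\eta .
$$
Since $\sum_j\|Z_j\|^2\le nT\|B\|^2X_B^2$, the Schwarz inequality gives
$X_B^2\le\pi\kappa\|B\|\sqrt{\bar v(\bar v+3\bar\delta)}\,X_B+2\eta$. Thus,
\be\label{XB}
X_B\le\pi\kappa\|B\|\sqrt{\bar v(\bar v+3\bar\delta)}+\sqrt{2\eta}.
\ee
The same inequality holds with $A$ in place of $B$.

\item The $l$th Fourier coefficient of $V_i$ is $K\hat D_{-l}\sum_ja_{ij}e^{-\ii lu_j}$. Hence
$$
\bar v\le|K|\beta_1X_A+\tau,\qquad \bar\delta\le|K|\beta_2X_A+\tau,\qquad
\tau:=|K|\Lambda\Big(\sum_{|l|>N}l^2|\hat D_l|^2\Big)^{1/2}.
$$
Insert these bounds into \eqref{XB} for $A$. By \eqref{Kstar},
$$
X_A\le qX_A+C\sqrt{\tau X_A}+C\tau+\sqrt{2\eta}.
$$
Here and below, $C$ depends only on $D$, $\kappa$, $K$, $\Lambda$, and $q$. It follows that $X_A\le C(\tau+\sqrt\eta)$. The same bound then holds for $\bar v$ and $\bar\delta$, and by \eqref{XB} for $X_B$.

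\item The first term in \eqref{main} contributes at most $X_B^2$. The second term is $|V_i^\circ(t,u_i)|^2$. Since $\sum_{l\ne0}l^{-2}<4$, it contributes at most $4\bar v^2$. Finally, $\tau\to0$ as $N\to\infty$. We obtain \eqref{main} by taking $N$ large and $\eta$ small.
\end{enumerate}
\end{proof}

In particular, let $A_n\in\cA(\Lambda,d_n)$ be $n\times n$ matrices with $d_n\to\infty$ and $\limsup|K|\,\|A_n\|<K_*$. By the Borel--Cantelli lemma, for every $k\in\N$,
$$
\lim_{n\to\infty}\ \sup_{u(0)\in\SS^n}\ \limsup_{t\to\infty}\ \frac1t\int_0^t\Big|\frac1n\sum_je^{\ii ku_j(s)}\Big|^2ds=0\qquad\text{a.s.}
$$
Here the limit $t\to\infty$ is taken before the limit $n\to\infty$.

\subsection{Sharpness of the threshold}

If $\beta_1\le1/\pi$, then $K_*\ge1/(2\kappa)$. When $g$ is continuous and $\kappa=g(0)$, the next theorem shows that no larger constant works for all such $D$. After rescaling $D$ to $\beta_1=1/2$, this constant becomes $K_c/2$. The example is a smoothed sawtooth. Near the origin, it resembles the saturating interactions in the clustering model of \cite{AeyDeS08}.

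\begin{thm}\label{thm.sharp}
Suppose that $g\ge g_0>0$ on an interval $J$, and let $K>1/(2g_0)$. There are an odd $D\in C^\infty(\SS)$ with $\beta_1\le1/\pi$ and a number $\mu>0$ such that the following holds almost surely for all large $n$. System \eqref{KM} with $a_{ij}=1/n$ has a nonempty open set of initial conditions for which a fixed group of at least $\mu n$ oscillators lies in an arc of length $\mu$ at every time $t\ge0$.
\end{thm}

The uniform distribution gives such an arc the mass $\mu/(2\pi)$. The empirical distribution of the phases therefore stays outside a fixed weak neighborhood of the uniform one. Consequently, the conclusion of Theorem~\ref{thm.main} fails for some $k$ and $\eps$.

\begin{proof}
Let $\mu=\frac12\int_Jg$, $c=\mu(K-1/(2g_0))$, $r=c/(2K)$, and $\eta=r^3/4$. Note that $2r\le\mu\le1/2$. Let $D$ be the convolution of the periodic function equal to $1-x/\pi$ on $(0,2\pi)$ with an even nonnegative mollifier supported in $[-\eta,\eta]$. Then $k|\hat D_k|\le1/\pi$. The function $\Psi(x)=D(x)+x/\pi$ is odd and nondecreasing on $\R$, and $\Psi\ge1$ on $[\eta,\infty)$.

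Label the frequencies lying in $J$ as $\omega_1\le\dots\le\omega_m$, and let $\bar\omega$ be their mean. By the Glivenko--Cantelli theorem, almost surely $m/n\to2\mu$ and
$$
\omega_i-\omega_j\le\frac{i-j}{ng_0}+\zeta_n\qquad(1\le j\le i\le m),\qquad 0\le\zeta_n\to0 .
$$
Let $\lambda=m/(2ng_0)+\zeta_n$. Then $|\omega_i-\bar\omega|\le\lambda$, and $Km/n-\lambda\ge c$ for large $n$. For $x\in\R^m$ with zero mean, put
$$
E=\frac1m\sum_ix_i^2,\qquad L=\frac1{m^2}\sum_{i,j}|x_i-x_j| .
$$
We claim that
\be\label{rearr}
\frac1m\sum_i\omega_ix_i\le\frac{\lambda L}2 .
\ee
By the rearrangement inequality, we may assume that $x_i$ is nondecreasing in $i$. The left-hand side equals $m^{-2}\sum_{i>j}(\omega_i-\omega_j)(x_i-x_j)$. The claim follows from the identity $\sum_{i>j}(i-j)(x_i-x_j)=\frac m2\sum_{i>j}(x_i-x_j)$.

Lift all phases to $\R$, and let $x_i=u_i-m^{-1}\sum_{j\le m}u_j$ for $i\le m$. Then
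\be\label{xdot}
\dot x_i=\omega_i-\bar\omega+\frac K\pi x_i+\frac Kn\sum_{j\le m}\Psi(x_j-x_i)+w(u_i)-\frac1m\sum_{j\le m}w(u_j),
\ee
where $w(\phi)=\frac Kn\sum_{j>m}\Psi(u_j-\phi)$ is nonincreasing in $\phi$. We show that the open set
$$
\big\{\max_i|x_i|<r,\ E<\eta\big\}
$$
is forward invariant, by checking the direction of the flow on its boundary.

Suppose $E=\eta$ and $\max|x_i|\le r$. Then $E\le rL$. Multiply \eqref{xdot} by $x_i/m$ and sum. The terms with $w$ give a nonpositive contribution. Using \eqref{rearr} and $x\Psi(x)\ge|x|-\eta$, we get
$$
\frac12\dot E\le\frac{\lambda L}2+\frac K\pi E-\frac{Km}{2n}(L-\eta)\le-KE+\frac K\pi E+\frac{K\eta}2<0 .
$$
Now suppose $x_i=r=\max|x_j|$ and $E\le\eta$. At most $4mE/r^2\le mr$ indices satisfy $x_j>r/2$. For the other indices $\Psi(x_j-x_i)\le-1$, and for all indices $\Psi(x_j-x_i)\le0$. The terms with $w$ again give a nonpositive contribution. Hence
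$$
\dot x_i\le\lambda+\frac{Kr}\pi-\frac{Km}n(1-r)\le-c+Kr\Big(1+\frac1\pi\Big)<0 .
$$
The case $x_i=-r$ is symmetric.
\end{proof}

\subsection{General pair interactions}

Without averaging, phase reduction leads to
\be\label{WM}
\dot u_i=\omega_i+K\sum_ja_{ij}h(u_i,u_j),\qquad h\in C^1(\SS^2).
\ee
The Winfree model \cite{Win67,AriStr01} is the case where $h$ is the product of a phase response curve and a pulse. Its incoherent state is not uniform. It is the state in which every oscillator rotates in a time independent field. Assume \eqref{gW}. These fields are determined by
\be\label{selfc}
V_i^0(u)=K\sum_ja_{ij}\int_\SS h(u,\phi)\bar f_j^0(\phi)\,d\phi,\qquad i\in[n],
\ee
where $\bar f^0_j$ is built from $V_j^0$ as in Subsection~\ref{sec.stat}.

\begin{thm}\label{thm.Win}
Assume \eqref{gW}, and fix $\Lambda\ge1$. There is $K_0>0$, depending only on $g$, $J$, $h$, and $\Lambda$, such that the following holds for $|K|<K_0$. For every $\eps>0$, there are $d,T,c>0$ such that for each $A\in\cA(\Lambda,d)$, system \eqref{selfc} has a unique continuous solution with $|V_i^0|\le c_0$. Moreover, with probability at least $1-e^{-cn}$, every solution of \eqref{WM} satisfies
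$$
\sup_{s\in\R}\ \frac1T\int_s^{s+T}\frac1n\sum_i|\dot u_i-\omega_i-V_i^0(u_i)|^2dt\le\eps .
$$
\end{thm}
\begin{proof}
The map $V^0\mapsto\bar f^0$ is Lipschitz in the supremum norm on $\{|V^0|\le c_0\}$. For small $|K|$, the right-hand side of \eqref{selfc} is therefore a contraction of the set $\{\max_i\sup|V_i^0|\le c_0\}$ into itself. Its fixed point also satisfies $|\p_uV_i^0|\le c_0$.

For a solution of \eqref{WM}, let $V_i=K\sum_ja_{ij}h(\cdot,u_j)$ and $U_i=V_i-V_i^0$. Define
$$
R_i(t,\phi)=K\langle U_i(t),h(\cdot,\phi)\rangle_{H^1(\SS)},\qquad Z_j=\sum_ia_{ij}R_i .
$$
The map $\phi\mapsto h(\cdot,\phi)$ is continuous into $C^1(\SS)$, and the $U_i$ are uniformly bounded in $C^1(\SS)$. Hence $(V_j,Z_j)$ is admissible for $(A,A)$, with $\cV$, $\cZ$, and $M$ independent of $A$ and of the solution. Choose $T$, $d$, and $c$ from \eqref{Phi2} and Lemma~\ref{lem.LLN}, with accuracy $\eta$.

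Let $X^2=(nT)^{-1}\sum_i\|U_i\|_1^2$. Then $\sum_j\|Z_j\|^2\le C^2K^2nTX^2$, where $C$ depends only on $h$ and $\Lambda$. By \eqref{selfc}, Lemma~\ref{lem.LLN}, and \eqref{Phi2},
$$
X^2=\frac1{nT}\sum_j\Big(\int_0^TZ_j(t,u_j)\,dt-(Z_j,\bar f_j^0)\Big)
\le\frac{C_0}{nT}\sum_j\|U_j\|_1\|Z_j\|+2\eta\le C_0C|K|X^2+2\eta .
$$
If $C_0CK_0\le1/2$, then $X^2\le4\eta$. Since $\dot u_i-\omega_i-V_i^0(u_i)=U_i(t,u_i)$ and $H^1(\SS)$ embeds in $C(\SS)$, the claim follows for small $\eta$.
\end{proof}

\section{Discussion}\label{sec.discuss}

The justification of the mean field limit in \cite{Lan05,ChiMed1,KVM} compares one trajectory of the network with one solution of \eqref{MF}. Such a comparison is limited in time by the separation of trajectories. Here the mean field description is used on a window of fixed length, but for all states that the network could have at the beginning of that window. The estimate can then be applied on every window, and no error accumulates. The graph enters only through $\|A\|$ and \eqref{class}. In particular, for a given accuracy $\eps$, Theorem~\ref{thm.main} applies to graphs of large fixed degree and arbitrary size.

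Formula \eqref{Kstar} also describes the effect of higher harmonics. It is continuous in $D\in C^1(\SS)$. For Gaussian or Lorentzian frequencies, a small perturbation of the sine can therefore create synchronized states only slightly below $K_c$. A general coupling function with the same $\beta_1$ can lower the threshold by a factor of two, and by no more.

Several questions remain open. We do not claim that $K_*$ is the exact threshold for each individual pair $(D,g)$. The compactness argument in Lemma~\ref{lem.LLN} gives no rate in $d$, whereas one expects the left-hand side of \eqref{main} to be of order $1/d$ for large $T$. Finally, our estimates do not determine the long time behavior above the threshold.

\end{document}
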